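\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm(\arabic*)}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\PSH}{PSH}

\title[Smoothing and uniqueness for Monge-Amp\`ere flows]
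{Sharp conditions for smoothing and uniqueness in complex Monge-Amp\`ere flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider complex Monge-Amp\`ere flows with a nonlinearity $F(t,x,\f)$ on a compact K\"ahler manifold. We find the sharp growth conditions on $F$ under which a singular initial potential becomes smooth at once. For a potential with zero Lelong numbers, we prove that the solution is unique for every quasi-increasing $F$ if and only if the potential has full Monge-Amp\`ere mass. Thus uniqueness fails in general, but it holds whenever $F$ grows at most linearly. For potentials with positive Lelong numbers, we determine the Lelong numbers of the twisted K\"ahler-Ricci flow at all times.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout this paper $X$ is a connected compact K\"ahler manifold of dimension $n$. It carries a smooth volume form $\Omega$ and a smooth path $(\theta_t)_{0\le t\le T}$ of K\"ahler forms, and we write $\omega=\theta_0$. Given a smooth function $F(t,x,s)$ on $[0,T]\times X\times\R$, we consider the flow
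\begin{equation*}
(CMAF)\hskip1cm \frac{\partial\f_t}{\partial t}=\log\frac{(\theta_t+dd^c\f_t)^n}{\Omega}-F(t,x,\f_t).
\end{equation*}
A \emph{solution starting from} $\f_0\in\PSH(X,\omega)$ is a smooth function on $(0,T]\times X$ which satisfies $\theta_t+dd^c\f_t>0$, solves $(CMAF)$, and tends to $\f_0$ in $L^1(X)$ as $t\to0$. We ask when it exists, when it is unique, and which singularities survive when it does not exist.

\medskip
The model case is the twisted K\"ahler-Ricci flow, in which $\theta_t$ is affine in $t$ and $F=F(x)$. The program of Song and Tian \cite{ST17} requires restarting this flow from singular data. Continuous data were treated in \cite{ST17,SzT11}. Guedj and Zeriahi \cite{GZ17} showed that it smooths out every potential with zero Lelong numbers, and Di Nezza and Lu \cite{DL17} proved that the resulting solution is unique.

For general $F$ the reference result is due to T\^o \cite[Theorem A]{To17}. It asserts existence when $\f_0$ has zero Lelong numbers and $\partial_sF\ge-C$, and uniqueness when moreover $\partial_sF\ge0$ and $\partial_tF$ is bounded. The Hermitian version \cite{To18} has the same hypotheses for uniqueness, and assumes $\partial_sF\geq0$ and a lower bound on $\partial_tF$ for existence. The pluripotential theory of \cite{GLZ20} allows degenerate equations, but concerns bounded potentials. As far as we know, T\^o's hypotheses for uniqueness have not been weakened for unbounded data.

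\medskip
We use the following conditions, each of them uniform in $(t,x)$:
\begin{itemize}
\item[(G)] $sF(t,x,s)\ge-C(1+s^2)$ for some $C$;
\item[(M)] $\partial_sF\ge-C$ for some $C$;
\item[(S)] $F(t,x,s)/s\to+\infty$ as $s\to-\infty$.
\end{itemize}
Note that (M) implies (G). We call the pair $(\f_0,F)$ \emph{admissible} if (G) holds and either $\f_0$ has zero Lelong numbers or (S) holds. Our existence theorem involves no derivative of $F$.

\begin{thmA}
If $(\f_0,F)$ is admissible, there is a solution $\Phi$ starting from $\f_0$ which lies above every other one. Every solution tends to $\f_0$ at each point as $t\to0$. The hypotheses are sharp in the following sense.
\begin{enumerate}
\item If $F/|s|\to+\infty$ uniformly as $s\to-\infty$, there is a $\f_0$ with zero Lelong numbers from which no solution starts, even for a short time.
\item If {\rm(M)} holds and $\liminf_{s\to-\infty}\sup_{t,x}F(t,x,s)/s<+\infty$, then no solution starts from a function with a positive Lelong number, even for a short time.
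\end{enumerate}
\end{thmA}

Let $\E(X,\omega)$ be the class of potentials with full Monge-Amp\`ere mass \cite{GZ07}. Its elements have zero Lelong numbers.

\begin{thmB}
Let $(\f_0,F)$ be admissible and assume {\rm(M)}. The solution starting from $\f_0$ is unique in each of the following cases:
\begin{enumerate}
\item $\f_0\in\E(X,\omega)$;
\item $F\ge-C(1+|s|)$ for $s\le0$;
\item $\partial_tF\le C(1+|s|+|F|)$ for $s\le0$.
\end{enumerate}
In these cases, if $\f_{0,j}\to\f_0$ in $L^1(X)$, any solutions starting from the $\f_{0,j}$ converge to it in $C^\infty([\e,T]\times X)$ for every $\e>0$.
\end{thmB}

This settles the case $F=F(s)$ with $F'\ge-C$: a solution exists if and only if $\f_0$ has zero Lelong numbers or (S) holds, and it is then unique.

One would expect (M) alone to give uniqueness for all data with zero Lelong numbers. This is false, and our main result identifies exactly the data for which it is true.

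\begin{thmC}
Let $\f_0\in\PSH(X,\omega)$ have zero Lelong numbers.
\begin{enumerate}
\item The solution starting from $\f_0$ is unique for every $F$ satisfying {\rm(M)} if and only if $\f_0\in\E(X,\omega)$. Otherwise uniqueness fails for some $F=F(t,s)$ with $\partial_sF\ge0$.
\item It is unique for every $F$ satisfying {\rm(G)} if and only if $\f_0$ is bounded.
\end{enumerate}
Moreover, linear growth is optimal in Theorem {\rm B(2)}:
\begin{enumerate}[resume]
\item Let $h\ge0$ satisfy $h(r)/r\to+\infty$ as $r\to+\infty$. There are $F=F(t,s)$, with $\partial_sF\ge0$ and $-h(|s|)\le F\le0$, and a potential with zero Lelong numbers from which two distinct solutions start.
\end{enumerate}
\end{thmC}

For instance, on every compact K\"ahler manifold the equation
\begin{equation}\label{example}
\frac{\partial\f_t}{\partial t}=\log\frac{(\omega+dd^c\f_t)^n}{\omega^n}+\frac{2}{t+e^{\f_t}}
\end{equation}
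has two solutions starting from one potential with zero Lelong numbers.

\medskip
When $F$ is bounded and $\f_0$ has positive Lelong numbers, one still has the \emph{maximal flow} $\Phi_t$. It is the decreasing limit of the solutions starting from smooth approximants of $\f_0$ \cite{GZ17}. For the twisted K\"ahler-Ricci flow it is smooth off an analytic set \cite{DL17}; see \cite{Da23} for the Hermitian case. Its singularities are measured by the Arnold multiplicities
$$\lambda(u,x)=\inf\{r>0:\ e^{-u/r}\text{ is integrable near }x\},\qquad \lambda(u)=\sup_x\lambda(u,x).$$
Di Nezza, Guedj and Lu described the flow from log smooth divisorial data \cite{DGL26a}. In \cite{DGL26b} they bounded $\lambda(\Phi_t,x)$ on both sides and conjectured that it equals $\max(\lambda(\f_0,x)-t,0)$. Qin \cite{Qin26} disproved this. He also computed $\lambda(\Phi_t,x)$ for a short time when the initial current is a divisor with simple normal crossings, under a semipositivity assumption. We give the answer for arbitrary data.

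\begin{thmD}
Assume that $\theta_t=\omega+t\chi$ and that $F$ is bounded. Let $\f_0\in\PSH(X,\omega)$ satisfy $\lambda(\f_0)<T$. For $0<t\le T$ set
$$\A_t=\big\{u\in\PSH(X,\theta_t):\ e^{(u-\f_0)/r}\in L^1(X)\text{ for all }r>t\big\}.$$
Then $\Phi_t\in\A_t$, and for all $u\in\A_t$ and $\e\in(0,1)$ there is a constant $C$ such that
$$\Phi_t\ge(1-\e)u+\e\f_0-C.$$
Hence, at each point of $X$ or of a modification of $X$, the Lelong number and the Arnold multiplicity of $\Phi_t$ are the smallest that occur in $\A_t$.
\end{thmD}

The condition $\lambda(\f_0)<T$ is the one used in \cite{GZ17,DL17} to prevent $\Phi_t\equiv-\infty$. It is no restriction for the fixed-class flow of \cite{DGL26b,Qin26}. For analytic singularities the formula becomes cohomological (Corollary \ref{analytic}). We do not treat Hermitian manifolds, nor the completeness conjecture of \cite{DGL26b}.

\medskip
Section \ref{prelim} collects the tools and describes the strategy, and Section \ref{estimates} contains the a priori estimates. Theorems A, B, C and D are proved in Sections \ref{existence}, \ref{uniqueness}, \ref{nonuniqueness} and \ref{positive} respectively.

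\section{Preliminaries and strategy}\label{prelim}

\subsection{Notation}
We use $dd^c=\frac i\pi\partial\bar\partial$. For a positive $(1,1)$-form $\alpha$ we set $\ell(\alpha)=\log(\alpha^n/\Omega)$. This is an increasing and concave function of $\alpha$. We fix a K\"ahler form $\beta$ and $L\ge1$ such that
$$\beta\le\theta_t\le L\beta,\qquad -L\beta\le\dot\theta_t\le L\beta .$$
Under (G) we fix $C_0>0$ such that
\begin{equation}\label{growth}
F\le C_0(1+|s|)\ \text{ for }s\le0,\qquad F\ge-C_0(1+s)\ \text{ for }s\ge0 .
\end{equation}
Under (M) we also require $\partial_sF\ge-C_0$. Our hypotheses on $F$ are invariant under translation in $s$. A family of solutions which is bounded above may therefore be assumed to be nonpositive.

A \emph{solution on} $[a,b]$ is smooth on $[a,b]\times X$, with $\omega_t:=\theta_t+dd^c\f_t>0$. A \emph{subsolution} on $[a,b]$ is continuous on $[a,b]\times X$, and for $t>a$ it is smooth and satisfies $\omega_t>0$ and $\dot\f\le\ell(\omega_t)-F(t,x,\f)$. Reversing the last inequality defines \emph{supersolutions}.

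\subsection{Tools from pluripotential theory}
Let $\alpha$ be a K\"ahler form. We use the following known facts.

\begin{enumerate}[label=\rm(P\arabic*),leftmargin=*]
\item Every $\alpha$-psh function is a decreasing limit of smooth strictly $\alpha$-psh functions \cite{Dem92,BK07}. If $u_j\to u$ in $\PSH(X,\alpha)$ for the $L^1$ topology, and $g$ is continuous on a compact set $K$, then $\limsup_j\sup_K(u_j-g)\le\sup_K(u-g)$ (Hartogs' lemma). The $\alpha$-psh functions with $\sup_Xu=0$ form a compact set, and their Lelong numbers are uniformly bounded.

\item If $u$ is $\alpha$-psh, then $e^{-cu}\in L^1$ for some $c>0$. It is integrable near $x$ for all $c$ if the Lelong number of $u$ at $x$ vanishes \cite{Sko72}. If $e^{-cu}\in L^1$ and $0<c'<c$, then $\int_Xe^{-c'v}\,\Omega$ is bounded for $v$ in an $L^1$-neighbourhood of $u$ in $\PSH(X,\alpha)$ \cite[Main Theorem]{DK01}.

\item Let $r>1$ and $f\ge0$, with $\|f\|_{L^r}\le N$ and $\int_Xf\,\Omega\ge1/N$. There are $c>0$ and a continuous $\alpha$-psh function $u\le0$ such that
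$$(\alpha+dd^cu)^n=cf\,\Omega,\qquad |\log c|+\sup_X|u|\le C(\alpha,\Omega,r,N)$$
\cite{Kol98}. If $f$ is smooth and positive, then $u$ is smooth \cite{Yau78}.

\item Let $v$ be a bounded psh function near $x$ with $(dd^cv)^n\ge\mu$, where $\mu$ is a continuous volume form. If $q$ is smooth and $v-q$ has a local maximum at $x$, then $dd^cq\ge0$ and $(dd^cq)^n\ge\mu$ at $x$ \cite[Section 1]{EGZ11}.

\item The \emph{mass} of $v\in\PSH(X,\omega)$ is that of its non-pluripolar Monge-Amp\`ere measure. Non-pluripolar products are multilinear, and those of $n$ positive currents in $\{\omega\}$ have mass at most $\int_X\omega^n$ \cite{BEGZ10}. By definition $v\in\E(X,\omega)$ if its mass is $\int_X\omega^n$. In that case, for every $b\ge1$ some $\omega$-psh function lies below $bv$ \cite[Lemma 4.3]{DDL21}. If $v$ has positive mass, the envelope
$$P[v]=\big(\sup\{u\in\PSH(X,\omega):\ u\le0,\ u\le v+O(1)\}\big)^*$$
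has the same mass as $v$ and satisfies $P[P[v]]=P[v]$ \cite[Sections 2 and 3]{DDL18}. See also \cite[Chapter 3]{DDL23}.
\end{enumerate}

\subsection{Comparison principle}
The next lemma is \cite[Propositions 1.5 and 1.6]{To17}. We point out that it needs no hypothesis on $F$.

\begin{lem}\label{comparison}
Let $\f$ be a subsolution and $\psi$ a supersolution on $[a,b]$, with $\f_a\le\psi_a$. Then $\f\le\psi$. The same holds if $a=0$ and $\f$ is a solution starting from some $\f_0\le\psi_0$.
\end{lem}

\begin{proof}
In both cases $\f$ is bounded above. Choose $\Lambda>\sup|\partial_sF|$, where $s$ ranges between $\min\psi$ and $\sup\f$. Let $a'>a$. At a positive maximum of $e^{-\Lambda t}(\f-\psi)$ on $[a',b]\times X$ with $t>a'$, we would have
$$\Lambda(\f-\psi)\le\dot\f-\dot\psi\le F(t,x,\psi)-F(t,x,\f),$$
which is impossible. So $e^{-\Lambda t}(\f-\psi)\le\max(0,\sup_X(\f_{a'}-\psi_{a'}))$. The right side tends to $0$ as $a'\to a$, by Hartogs' lemma in the second case.
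\end{proof}

Under (G), the functions $\pm(1+M)e^{Ct}$ are respectively a supersolution and a subsolution, for all $M\ge0$ and some fixed large $C$. Hence a solution on $[a,b]$ satisfies
\begin{equation}\label{ode}
\pm\f_a\le M\ \Longrightarrow\ \pm\f\le(1+M)e^{CT}\ \text{ on }[a,b]\times X .
\end{equation}

\subsection{Strategy}
The uniform estimate of \cite{To17,To18} rests on an upper bound for $\dot\f$, which is where $\partial_tF$ enters. We use instead a barrier which is as singular as $\f_0$ at time $0$ and becomes bounded after an arbitrarily short time. It is a variant of the subsolution of \cite[Lemma 2.9]{GZ17}.

For uniqueness we shift time, following \cite{DL17}, and absorb the resulting error by a convex combination with the barrier. If $\f_0\in\E(X,\omega)$, the barrier can be taken much more singular than $\f_0$. This confines the comparison to a bounded range of values of $s$. The class $\E$ plays a related role in the comparison principle of \cite[Theorem 1.13]{DGL26a}.

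For non-uniqueness we let $F$ push the solution upwards infinitely often as $t\to0$. A solution with smooth initial datum is lifted by these pushes, hence so is the maximal solution. When $\f_0\notin\E(X,\omega)$, plurisubharmonicity allows another solution to stay low.

\section{A priori estimates}\label{estimates}

\subsection{Bounded solutions}
Estimates of the following kind are proved in \cite{SzT11,To17}. We give a short proof which is valid for any smooth $F$.

\begin{prop}\label{interior}
Let $\f$ be a solution on $[a,b]$ with $|\f|\le M$. For every $k$ and $\e>0$ we have $\omega_t\ge C^{-1}\beta$ and $\|\f\|_{C^k}\le C$ on $[a+\e,b]\times X$. Here $C$ depends only on $k$, $\e$, $M$ and the data of the equation.
\end{prop}

\begin{proof}
Set $\Box=\partial_t-\Delta_{\omega_t}$, $\Sigma=\tr_{\omega_t}\beta$ and $\Theta=\tr_\beta\omega_t$. The derivatives of $F$ are bounded along $\f$, so
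$$\Sigma-n\le\Box\f-\dot\f\le L\Sigma,\qquad |\Box\dot\f|\le L\Sigma+C(1+|\dot\f|).$$
Fix $A$ large. At a maximum of $(t-a)\dot\f-A\f$ with $t>a$ and $\dot\f\ge0$, these inequalities give $0\le C-\dot\f$. At a minimum of $(t-a)\dot\f+A\f$ with $t>a$ they give $\Sigma\le C(1+|\dot\f|)$. Since $\Sigma\ge C^{-1}e^{-\dot\f/n}$, we get $\dot\f\ge-C$ at this minimum. Thus $(t-a)|\dot\f|\le C$. After increasing $a$ by $\e/3$ we may assume $|\dot\f|\le C$.

The Aubin-Yau inequality \cite{Siu87} reads
$$\Delta_{\omega_t}\log\Theta\ge-\Theta^{-1}\tr_\beta\Ric(\omega_t)-C\Sigma .$$
Applying $\Delta_\beta$ to the equation gives
$$\dot\Theta\le-\tr_\beta\Ric(\omega_t)+C(1+\Theta+|\nabla\f|_\beta^2).$$
Since $\Theta^{-1}\le\Sigma$ and $|\nabla\f|^2_\beta\le\Theta|\nabla\f|^2_{\omega_t}$, we obtain
$$\Box\log\Theta\le C(1+\Sigma+|\nabla\f|^2_{\omega_t}),\qquad \Box(\f^2)\le C(1+\Sigma)-2|\nabla\f|^2_{\omega_t}.$$
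Choose first $A_1$ and then $A_2$ large. Then $H=(t-a)\log\Theta+A_1\f^2-A_2\f$ satisfies $\Box H\le\log\Theta-\Sigma+C$. As $\omega_t^n\le C\beta^n$, we have $\Theta\le C\Sigma^{n-1}$. So $\Sigma$ and $\Theta$ are bounded at a maximum of $H$ with $t>a$, and therefore $(t-a)\log\Theta\le C$.

For $t\ge a+\e/3$ we now control $\f$, $\dot\f$ and $\Delta_\beta\f$, hence also $\nabla\f$, and we have $\omega_t\ge C^{-1}\beta$. By the parabolic Evans-Krylov and Schauder theories, these bounds give interior bounds on all derivatives \cite[Theorem 1.7]{To17}.
\end{proof}

Short time existence, \eqref{ode} and Proposition \ref{interior} give the following.

\begin{cor}\label{smooth}
Under {\rm(G)}, every smooth strictly $\theta_a$-psh function is the initial value of a unique solution on $[a,T]$.
\end{cor}

\subsection{The barrier}
For $K\ge C_0$ set $A_0(K)=4(L+K+C_0)+2/T$.

\begin{lem}\label{barrier}
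Let $(\psi_0,F)$ be admissible, $K\ge C_0$ and $A\ge A_0(K)$. There are $B>0$, $\kappa\ge0$ and a neighbourhood $\V$ of $\psi_0$ in $\PSH(X,L\beta)$ such that the following holds for all large $C_1$.

Let $0\le a\le T/2$, and let $\psi\in\V$ be $\theta_a$-psh with $\psi\le0$. Let $u$ be given by {\rm(P3)} for the form $\beta$ and the density $e^{-B\psi}$. For $0\le t\le1/A$ set
$$\rho_t=\xi(t)\psi+tu+nt\log t-C_1t,\qquad \xi(t)=(1-At)^2 .$$
\begin{enumerate}
\item We have $\xi\psi+nt\log t-2C_1t\le\rho_t\le\xi\psi+nt\log t-C_1t$.
\item Suppose that $0<t<1/A$, that $q$ is smooth, and that $\rho_t-q$ has a finite local maximum at $x$. Then $\alpha=\theta_{a+t}-\frac A2t\beta+dd^cq$ is positive at $x$. Moreover, at $x$,
\begin{equation}\label{room}
\ell(\alpha)-\dot\rho_t\ge\tfrac12F(t',x,s)+K(1+|s|)-\kappa(s-\rho_t)
\end{equation}
for all $t'\in[0,T]$ and all $s\in[\rho_t(x),0]$.
\end{enumerate}
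\end{lem}

\begin{proof}
If $\psi_0$ has zero Lelong numbers, take $B=2A+K+C_0$. Otherwise take $B$ small. By (P2) we can choose $\V$ so that $e^{-B\psi}$ is bounded in $L^2$. By (P3), $u$ and $\log c$ are then uniformly bounded, which gives (1).

We prove (2). Since $1-\xi\ge At$ and $A\ge2L+2$, we have
$$\theta_{a+t}-\tfrac A2t\beta\ge\xi\theta_a+t\beta .$$
Near $x$ write $\theta_{a+t}-\frac A2t\beta=dd^cg$, and set
$$v=g+\xi\max(\psi,\psi(x)-1)+tu .$$
Then $v$ is bounded and $dd^cv\ge t(\beta+dd^cu)$, so $(dd^cv)^n\ge t^nce^{-B\psi}\Omega$. As $u$ is continuous, $v-g-q$ has a local maximum at $x$. As $e^{-B\psi}$ is lower semicontinuous, (P4) shows that $\alpha>0$ and $\ell(\alpha)\ge n\log t+\log c+B|\psi|$ at $x$. On the other hand
$$\dot\rho_t\le2A\sqrt\xi\,|\psi|+n\log t+n-C_1 .$$
Therefore
\begin{equation}\label{room2}
\ell(\alpha)-\dot\rho_t\ge(B-2A\sqrt\xi)|\psi|+C_1-C,
\end{equation}
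where $C$ does not depend on $C_1$.

If $\psi_0$ has zero Lelong numbers, take $\kappa=0$. By \eqref{growth}, by (1), and since $4(K+C_0)t\le1$, the right side of \eqref{room} is at most
$$(K+C_0)(1+|\rho_t|)\le(K+C_0)(|\psi|+n+1)+C_1/2 .$$
So \eqref{room} follows from \eqref{room2} when $C_1$ is large.

Otherwise (S) holds, and we take $\kappa=A^2/B$. Since $2A\sqrt\xi\le B+\kappa\xi$ and $\rho_t\le\xi\psi$, the right side of \eqref{room2} is at least $\kappa\rho_t+C_1-C$. By (S) there is $C'$ such that $\frac12F+K(1+|s|)\le\kappa s+C'$ for all $s\le0$. Again \eqref{room} follows when $C_1$ is large.
\end{proof}

\subsection{Bounding $\f_t$ from below}

\begin{prop}\label{lower}
Let $(\f_0,F)$ be admissible and $A\ge A_0(C_0)$. There are a neighbourhood $\V$ of $\f_0$ and a constant $C$ with the following property. If $a\le T/2$ and $\f\le0$ is a solution on $[a,T]$ with $\f_a\in\V$, then
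\begin{equation}\label{lowerbound}
\f_{a+t}\ge(1-At)^2\f_a+nt\log t-Ct,\qquad 0\le t\le1/A .
\end{equation}
This also holds, with $a=0$, for every solution $\f\le0$ starting from $\f_0$.
\end{prop}

\begin{proof}
Let $\rho$ be the barrier with $K=C_0$ and $\psi=\f_a$. By \eqref{growth}, the right side of \eqref{room} for $s=\rho_t$ is at least $F(t',x,\rho_t)$. Choose $\Lambda>\sup|\partial_sF|$, where $s$ ranges over $[\min\f,0]$, and let $t_1<1/A$. At a positive maximum of $e^{-\Lambda t}(\rho_t-\f_{a+t})$ on $[0,t_1]\times X$ we have $t>0$. Taking $q=\f_{a+t}$ in Lemma \ref{barrier}, we get
$$\Lambda(\rho-\f)\le\dot\rho-\dot\f\le F(a+t,x,\f)-F(a+t,x,\rho),$$
which is impossible. Hence $\rho_t\le\f_{a+t}$, and \eqref{lowerbound} follows.

For the last assertion let $a\to0$. The inequality holds almost everywhere in the limit, hence everywhere, because both sides are quasi-psh.
\end{proof}

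\subsection{Bounding $\f_t$ from above near a pole}
Let $z$ be coordinates on an open subset of $X$, defined near the closed unit polydisc $\D$. Fix $C_2$ with $\theta_t\le C_2dd^c|z|^2$ on $\D$. For a polynomial map $Q:\C^n\to\C^n$ and $\e>0$, set $q=\log(|Q|^2+\e^2)$. Then
$$\det(q_{j\bar k})=|\det Q'|^2\e^2e^{-(n+1)q}.$$
So there is a constant $C_Q$, independent of $\e$, such that
$$(dd^cq)^n\le\e^2e^{C_Q-(n+1)q}\,\Omega\quad\text{on }\D .$$
Regularized logarithms are used in a similar way in \cite{DL17,DGL26b}.

\begin{lem}\label{upper}
Let $\mu:[a,b]\to(0,1]$ be affine with slope $-(n+1)$, and set
$$\bar\f=\mu(t)q-C_2|z|^2+C_3,$$
where $C_3$ is a constant. Let $\f$ be a solution on $[a,b]$ with $\f\le\bar\f$ on $\{a\}\times\D$ and on $[a,b]\times\partial\D$. Assume that $F(t,x,\f)>C_Q+2\log\e$ wherever $\f>\bar\f$. Then $\f\le\bar\f$ on $[a,b]\times\D$.
\end{lem}

\begin{proof}
At a positive maximum of $\f-\bar\f$ we have $\omega_t\le dd^cq$. Hence
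$$-(n+1)q\le\dot\f\le C_Q+2\log\e-(n+1)q-F(t,x,\f),$$
which contradicts the assumption.
\end{proof}

\section{Proof of Theorem A}\label{existence}

\subsection{Compactness}

\begin{prop}\label{compact}
Let $(\f_0,F)$ be admissible. Let $a_j\to0$, and let $\f^j$ be solutions on $[a_j,T]$ with $\f^j_{a_j}\to\f_0$ in $L^1$. Then a subsequence converges in $C^\infty_{\rm loc}((0,T]\times X)$ to a solution $\f$ starting from $\f_0$, and $\f_t\to\f_0$ at each point as $t\to0$.
\end{prop}

\begin{proof}
By Hartogs' lemma and \eqref{ode} we may assume $\f^j\le0$. Fix $A\ge A_0(C_0)$. For large $j$, \eqref{lowerbound} bounds $\f^j$ from below at time $a_j+1/A$, uniformly in $j$. By \eqref{ode} such a bound persists until time $T$. Since $A$ is arbitrarily large, Proposition \ref{interior} gives a subsequence converging in $C^\infty_{\rm loc}((0,T]\times X)$ to a solution $\f$ of the equation.

Passing to the limit in \eqref{lowerbound} and using $\f_0\le0$, we get
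\begin{equation}\label{ct}
\f_t\ge\f_0-c(t),\qquad\text{where $c\ge0$ is bounded and }\lim_{t\to0}c(t)=0 .
\end{equation}
Let $g>\f_0$ be smooth and strictly $\omega$-psh. For large $j$ we have $\f^j_{a_j}\le g$. There are $C_g$ and $t_g>0$ such that $g+C_g(t-a_j)$ is a supersolution on $[a_j,t_g]$. Hence $\f_t\le g+C_gt$ for $t\le t_g$. Letting $g$ decrease to $\f_0$, we conclude that $\f_t\to\f_0$ at each point and in $L^1$.
\end{proof}

The proposition also applies to solutions starting from functions $\f_{0,j}\to\f_0$. It suffices to restrict them to $[a_j,T]$ with $a_j$ small enough.

\subsection{Existence}
Let $\f_{0,j}\ge\f_0+1/j$ be smooth strictly $\omega$-psh functions decreasing to $\f_0$. Let $\Phi^j$ be the solutions on $[0,T]$ with these initial values. By Lemma \ref{comparison} they decrease, and they lie above every solution starting from $\f_0$. By Proposition \ref{compact} their limit $\Phi$ is such a solution. We call it the \emph{maximal solution}. With $\Phi_0=\f_0$, it is upper semicontinuous on $[0,T]\times X$.

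Every solution starting from $\f_0$ lies below $\Phi$, and satisfies \eqref{ct} by Proposition \ref{lower}. So it tends to $\f_0$ at each point.

We record one more property. Let $y=y(t)$ be a subsolution on every $[a,T]$ with $a>0$, which does not depend on $x$. Since each $\Phi^j$ is bounded, Lemma \ref{comparison} gives
\begin{equation}\label{infinity}
\lim_{t\to0}y(t)=-\infty\ \Longrightarrow\ \Phi\ge y .
\end{equation}

\subsection{Sharpness of the growth condition}
We prove assertion (1). For each $A>0$ there is $C_A$ with $F\ge A|s|-C_A$ for $s\le0$. Set $V=\max_t\int_X\theta_t^n$. Suppose that a solution starts from $\f_0\le-1$, and fix $b>0$ such that $\f\le0$ on $(0,b]\times X$. For $t\le b$,
$$\int_Xe^{\dot\f_t-A\f_t}\,\Omega\le e^{C_A}\int_X\omega_t^n\le Ve^{C_A}.$$
Apply Jensen's inequality on $[a,b]$ with the weight $e^{-At}dt$, and let $a\to0$. By Fatou's lemma,
$$\int_X\exp\Big(\frac{e^{-Ab}\f_b-\f_0}{m}\Big)\,\Omega\le Ve^{C_A},\qquad m=\frac{1-e^{-Ab}}A\le\frac1A .$$
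The function $\f_b$ is bounded, and $e^{-Ab}/m\to0$ as $A\to\infty$. Hence
\begin{equation}\label{necessary}
\int_Xe^{-A\f_0}\,\Omega\le2Ve^{C_A}\quad\text{for all large }A .
\end{equation}

Now let $v\le-1$ be $\omega$-psh with a logarithmic pole. Choose $A_k\to\infty$ such that $e^{-A_k2^{-k}v}\notin L^1$, and set
$$\f_0=\sum_{k\ge1}2^{-k}\max(v,-R_k).$$
If the $R_k\geq1$ are large enough, \eqref{necessary} fails for every $A_k$. On the other hand $\f_0\ge2^{-k}v+O(1)$ for each $k$, so $\f_0$ has zero Lelong numbers.

\subsection{Sharpness of the condition on Lelong numbers}
We prove assertion (2). Suppose that a solution $\f$ exists on some $(0,b]$, and that $\f_0$ has a positive Lelong number at the origin of $\D$. By hypothesis and by (M), there are $\kappa>0$ and $s_k\to-\infty$ such that $F\ge\kappa s_k-C$ for $s_k\le s\le\sup\f$.

Choose $0<\mu_0\le\min(1,1/2\kappa)$ so small that $\f_0\le\mu_0\log|z|^2+O(1)$ on $\D$. We may assume $2(n+1)b\le\mu_0$. We apply Lemma \ref{upper} on $[a,b]$ with
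$$Q(z)=z,\qquad 2\mu_0\log\e=s_k,\qquad \mu(t)=\mu_0-(n+1)(t-a).$$
We can choose $C_3$, independent of $k$ and $a$, so that $\bar\f\ge s_k$ on $\D$, $\bar\f\ge\sup\f$ on $\partial\D$, and $\bar\f_a\ge\f_0+1$ on $\D$. The function $\bar\f_a$ does not depend on $a$. So by Hartogs' lemma $\f_a\le\bar\f_a$ when $a$ is small, depending on $k$. Where $\f>\bar\f$ we have $F\ge\log\e-C$, and this exceeds $C_Q+2\log\e$ for large $k$. The lemma gives $\f_b(0)\le s_k/2+C_3$ for all large $k$, which is absurd. The proof of Theorem A is complete. \qed

\section{Uniqueness and stability of solutions}\label{uniqueness}

\subsection{A condition on the dependence on time}
Cases (2) and (3) of Theorem B are instances of a single condition:
\begin{itemize}
\item[(U)] for each $\delta\in(0,1)$ there are $t_\delta>0$ and $C_\delta$ such that
$$F(t',x,s)\le(1-\delta)F(t,x,s)+C_\delta(1+|s|)$$
whenever $0\le t\le t'\le t_\delta$ and $s\le0$.
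\end{itemize}
In case (2) this follows from \eqref{growth}. In case (3), the function $f=F-(C_0+1)(1+|s|)$ is at most $-(1+|s|)$ for $s\le0$, so it satisfies $\partial_tf\le-C'f$ there. Thus $f(t')\le e^{-C'(t'-t)}f(t)\le(1-\delta)f(t)$ if $C't_\delta\le\delta$, which gives (U).

By Proposition \ref{compact}, uniqueness implies the stability statement in Theorem B. It therefore remains to prove the following.

\begin{thm}\label{unique}
Let $(\f_0,F)$ be admissible and assume {\rm(M)}. If {\rm(U)} holds, or if $\f_0\in\E(X,\omega)$, then every solution $\f$ starting from $\f_0$ equals $\Phi$.
\end{thm}

We normalize so that $\f\le\Phi\le0$ and $\f_0\le0$.

\subsection{Choice of the barrier}
If (U) holds, set $\psi=\f_0$. Otherwise $\f_0\in\E(X,\omega)$, and we choose an $\omega$-psh function $\psi\le\f_0$, with zero Lelong numbers, such that
\begin{equation}\label{small}
\f_0\ge\eta\psi+O(1)\quad\text{for every }\eta>0 .
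\end{equation}
To construct it, let $v_b$ be the largest $\omega$-psh function below $b\f_0$, which exists by (P5). For $b'\ge b$ we have $v_b\ge(b/b')v_{b'}$. So $v_b$ has zero Lelong numbers, by (P1). Set
$$\psi=\sum_{k\ge1}2^{-k}\big(v_{4^k}-\sup_Xv_{4^k}\big)-C .$$
Then $\psi\le2^k\f_0+O(1)$ for each $k$, and $\psi\le\f_0$ if $C$ is large. The Lelong numbers of $\psi$ vanish, because those of the $k$-th tail of the series are $O(2^{-k})$.

In both cases $(\psi,F)$ is admissible. In this section a \emph{barrier} is a function $\rho$ given by Lemma \ref{barrier} for this $\psi$ and for $a=0$. By Proposition \ref{lower} we can take $C_1$ so large that $\rho_t\le\f_t$ for $0<t<1/A$, and we always do so.

\subsection{The main inequality}
Let $\rho$ be a barrier with parameters $K,A,\kappa$. Fix $0<\tau\le1/4A$ with $e^{(\kappa+C_0)\tau}\le2$. For $0<\delta<1/4$ and $0\le\e\le\tau$ set
$$\delta_t=\delta e^{(\kappa+C_0)t},\qquad W=(1-\delta_t)\Phi_t+\delta_t\rho_{t+\e}-\f_{t+\e}.$$

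\begin{lem}\label{main}
Assume $\e=0$ or $\delta A\ge2L$. Suppose that $0<t\le\tau$ and that $W(t,\cdot)$ attains a positive maximum at $x$. Set $s=\f_{t+\e}(x)$. Then $s\le\delta\psi(x)/4$, and $\dot W\le C_0W+E$ at $(t,x)$, where
$$E=F(t+\e,x,s)-\big(1-\tfrac\delta2\big)F(t,x,s)-\delta\big(K-\tfrac{C_0}2\big)(1+|s|).$$
\end{lem}

\begin{proof}
We write $\Phi$, $\rho$ for $\Phi_t(x)$, $\rho_{t+\e}(x)$, and omit $x$ from $F$. Since $\rho\le s$ and $W>0$, we have $\rho\le s<\Phi$. We also have $s<\delta_t\rho\le\delta\psi(x)/4$, because $\xi(t+\e)\ge1/4$.

Apply Lemma \ref{barrier} at time $t+\e$ with $q=(\f_{t+\e}-(1-\delta_t)\Phi_t)/\delta_t$. At $x$ we have
$$\theta_{t+\e}+dd^c\f_{t+\e}\ge(1-\delta_t)(\theta_t+dd^c\Phi_t)+\delta_t\alpha+\big(\tfrac12\delta A-L\big)\e\beta,$$
and the last term is nonnegative. The concavity of $\ell$ gives
$$\dot\f_{t+\e}+F(t+\e,s)\ge(1-\delta_t)\big(\dot\Phi+F(t,\Phi)\big)+\delta_t\ell(\alpha).$$
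Therefore
$$\dot W\le F(t+\e,s)-(1-\delta_t)F(t,\Phi)-\delta_t\big(\ell(\alpha)-\dot\rho\big)-(\kappa+C_0)\delta_t(\Phi-\rho).$$
By (M),
$$F(t,\Phi)\ge F(t,s)-C_0(\Phi-s),\qquad\text{where }\ \Phi-s=W+\delta_t(\Phi-\rho).$$
We insert this and \eqref{room} with $t'=t$, and we use $s-\rho\le\Phi-\rho$. The multiples of $\Phi-\rho$ cancel, leaving
$$\dot W\le C_0W+F(t+\e,s)-\big(1-\tfrac{\delta_t}2\big)F(t,s)-\delta_tK(1+|s|).$$
The lemma follows from \eqref{growth} and $\delta\le\delta_t\le2\delta$.
\end{proof}

Suppose that $E\le0$ at all points as in the lemma. Then $e^{-(C_0+1)t}W$ cannot attain a positive maximum over $[t_0,\tau]\times X$ at a time $t>t_0$. This function is upper semicontinuous if $t_0+\e>0$. In that case we conclude that
\begin{equation}\label{max}
W\le e^{(C_0+1)\tau}\max\big(0,\sup_XW(t_0,\cdot)\big)\quad\text{on }[t_0,\tau]\times X .
\end{equation}

\subsection{Proof of Theorem \ref{unique}}
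\emph{Step 1: a barrier depending on $\delta$.} Fix $0<\delta<1/8$. We claim that $K$, and then $A\ge2L/\delta$, can be chosen so that $E\le0$ in Lemma \ref{main} for all $\e\in(0,\tau]$.

Under (U), take $K=C_0+C_{\delta/2}/\delta$ and $A\ge1/t_{\delta/2}$. If instead \eqref{small} holds, then \eqref{ct} gives
$$s\ge\tfrac\delta8\psi(x)-C\ge\tfrac s2-C,$$
where $C$ depends on $\delta$ but not on $K$, $A$ or $\e$. So $s\in[-2C,0]$. On this range $F$ is bounded, and it suffices to take $K$ large. The claim is proved.

Call this barrier $\tilde\rho$, and its parameters $\tilde A$, $\tilde C_1$, $\tilde\tau$. Since $\tilde\rho_\e\le\f_\e$, \eqref{ct} gives $W(0,\cdot)\le c(\e)$. We apply \eqref{max} with $t_0=0$ and let $\e\to0$. This gives
\begin{equation}\label{step1}
\Phi_t-\f_t\le2\delta(\Phi_t-\tilde\rho_t)\quad\text{for }0<t\le\tilde\tau .
\end{equation}

\emph{Step 2: a barrier independent of $\delta$.} Let $\rho$ be a barrier with $K=C_0$ and $A=A_0(C_0)$, and fix the corresponding $\tau$. Since $\tilde A\ge A$, Lemma \ref{barrier}(1) gives $\rho_t\le\tilde\rho_t+2\tilde C_1t$ for $t\le\tilde\tau$.

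Form $W$ with $\rho$, with $\e=0$, and with $2\delta$ in place of $\delta$. Then $E\le0$ by \eqref{growth}. By \eqref{step1}, for small $t$,
$$W\le\Phi_t-\f_t-2\delta(\Phi_t-\rho_t)\le4\delta\tilde C_1t .$$
Letting $t_0\to0$ in \eqref{max}, we get $W\le0$ on $(0,\tau]\times X$. Neither $\rho$ nor $\tau$ depends on $\delta$, so we can let $\delta\to0$. Thus $\Phi\le\f$ on $(0,\tau]\times\{\psi>-\infty\}$, hence on $(0,\tau]\times X$ by continuity. Lemma \ref{comparison} extends this to $(0,T]$. \qed

\section{Non-uniqueness}\label{nonuniqueness}

In this section we prove Theorem C. The ``if'' part of (1) is Theorem B(1). The ``if'' part of (2) follows from it. Indeed, if $\f_0$ is bounded, every solution is bounded, by \eqref{ode} and \eqref{ct}. To compare two solutions we may then cut off $F$ for large $|s|$, after which (M) holds.

\subsection{Data without full mass}
Let $\f_0\le0$ have zero Lelong numbers and assume $\f_0\notin\E(X,\omega)$. By multilinearity, the mass of $\f_0/2$ lies strictly between $0$ and $\int_X\omega^n$. Set $\phi=P[\f_0/2]$. Then $\f_0\le\phi\le0$, so $\phi$ has zero Lelong numbers. By (P5), $\phi$ is unbounded and
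\begin{equation}\label{model}
u\in\PSH(X,\omega),\ \ u\le\min(\phi+1,0)\ \Longrightarrow\ u\le\phi .
\end{equation}

Set $C_\theta=\sup|\ell(\theta_t)|$. Let $\psi^0$ be the solution for $F=0$ starting from $\phi$. As $\phi$ is unbounded, there is $\tau_0\in(0,T]$ with
$$C_\theta\tau_0\le1,\qquad\min_X\psi^0_{\tau_0}<-4 .$$
Fix a smooth function $g\ge0$ supported in $(1/2,1)$, with integral $1$. Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For times $0<\tau_k<\tau_{k-1}/2$ to be chosen, set $g_k(t)=g(t/\tau_k)/\tau_k$ and
$$F_k(t,s)=-\sum_{l=1}^kg_l(t)\zeta(s+l),\qquad F=\lim_kF_k .$$
The $l$-th term vanishes for $s\ge-l$. So $F$ is smooth on $[0,T]\times\R$, and $\partial_sF\ge0$.

\smallskip
\emph{The maximal solution is high.} Consider
$$y(t)=-2-C_\theta t-\sum_l\int_t^Tg_l .$$
On the support of $g_k$ we have $y\le-k-1$. Hence $\dot y=-C_\theta-F(t,y)$, and $y$ is a subsolution. By \eqref{infinity}, the maximal solution starting from $\f_0$ satisfies $\Phi_{\tau_0}\ge-3$.

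\smallskip
\emph{Choice of the times.} Suppose $\tau_1,\dots,\tau_{k-1}$ are fixed. Let $\psi^k$ be the solution for $F_k$ starting from $\phi$. It is unique by Theorem B(2), and for the same reason it equals $\psi^0$ on $(0,\tau_k/2]$. On $[\tau_k/2,\tau_k]$ we have $0\le-F_k\le g_k$. Also $C_\theta t$ is a supersolution. So Lemma \ref{comparison} gives
$$\psi^0_{\tau_k}\le\psi^k_{\tau_k}\le\min(\psi^0_{\tau_k}+1,\ C_\theta\tau_k).$$
Let $\tau_k\to0$. Every cluster point $u$ of $\psi^k_{\tau_k}$ is $\omega$-psh and satisfies $\phi\le u\le\min(\phi+1,0)$. By \eqref{model}, $\psi^k_{\tau_k}\to\phi$ in $L^1$. On $[\tau_k,T]$ we have $F_k=F_{k-1}$. Proposition \ref{compact} and uniqueness for $F_{k-1}$ then show that $\psi^k_{\tau_0}\to\psi^{k-1}_{\tau_0}$ uniformly. We fix $\tau_k$ so small that $\psi^k_{\tau_0}\le\psi^{k-1}_{\tau_0}+2^{-k}$. Thus $\psi^k_{\tau_0}\le\psi^0_{\tau_0}+1$ for all $k$.

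\smallskip
\emph{A low solution.} Let $\f^0$ be the solution for $F=0$ starting from $\f_0$. We have $\f^0\le\psi^0$, because $\psi^0$ is a limit of smooth solutions whose initial values lie above $\f_0$. Let $\f^k$ be the solution for $F$ on $[\tau_k/2,T]$ with initial value $\f^0_{\tau_k/2}$. On this interval $F=F_k$, so $\f^k\le\psi^k$. By Proposition \ref{compact}, a subsequence converges to a solution $\f$ for $F$ starting from $\f_0$. It satisfies $\min_X\f_{\tau_0}<-3$. Hence $\f\ne\Phi$, which proves (1).

\subsection{Unbounded data}
Let $\f_0$ be unbounded, with zero Lelong numbers. Let $\psi$ be the solution for $F=0$ starting from it. Then $\min_X\psi_t\to-\infty$ as $t\to0$. Choose intervals $[a_k,b_k]\subset(0,\min(1,T))$, with $b_{k+1}<a_k$ and $b_k\to0$, and nonzero smooth functions $0\le\chi_k\le1$ supported in
$$\big((a_k,b_k)\times X\big)\cap\{\psi<-k\}.$$

Let $\psi^k$ be the solution on $[a_k,T]$ for $F=-\chi_k$, with initial value $\psi_{a_k}$. Then $\psi\le\psi^k\le\psi+1$. The difference $\psi^k-\psi$ solves a linear parabolic equation with source $\chi_k$. By the strong maximum principle it is positive for $t\ge b_k$. So we can choose $0<\eta_k\le1/k$ with $\psi^{k+1}_{a_k}\ge\psi_{a_k}+\eta_k$. Let $0\le\zeta_k\le1$ be smooth, supported in $(0,3)$ and equal to $1$ on $[\eta_k,2]$. Set
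$$F(t,x,s)=-\sum_k\chi_k(t,x)\,\zeta_k\big(s-\psi_t(x)\big).$$
The $k$-th term vanishes for $s\ge3-k$. So $F$ is smooth, and $-1\le F\le0$. For this $F$, the function $\psi$ is a solution, and $\psi^k+\eta_k$ is a subsolution on $[a_k,T]$.

Consider the approximants $\Phi^j$ of the maximal solution for $F$. Since $F\le0$, Lemma \ref{comparison} gives $\Phi^j\ge\psi+1/j$. Hence the inequality
$$\Phi^j_{a_k}\ge\psi_{a_k}+\eta_k$$
holds for $k\ge j$. If it holds for $k+1$, then $\Phi^j\ge\psi^{k+1}$ on $[a_{k+1},T]$, so it holds for $k$. It therefore holds for $k=1$ and all $j$. Thus $\Phi_{a_1}\ge\psi_{a_1}+\eta_1$, which proves (2).

\subsection{Superlinear growth}
The next result uses a potential whose poles form a very thin Cantor set.

\begin{prop}\label{deep}
Let $F$ satisfy {\rm(G)} and be bounded below on $[a,T]\times X\times\R$ for each $a>0$. Let $m:(0,T]\to[0,\infty)$ be any function. There are $\f_0\in\PSH(X,\omega)$, with zero Lelong numbers and $\sup_X\f_0=0$, and a solution $\f$ starting from $\f_0$, such that $\min_X\f_t<-m(t)$ for a sequence of times $t\to0$.
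\end{prop}

\begin{proof}
\emph{Step 1: the potential.} Set $t_k=4^{-k}T$. Define polynomials in one variable by
$$Q_0(w)=w,\qquad Q_{k+1}=Q_k^2-\e_k^2,$$
where $0<\e_0\le1/8$ and $0<\e_{k+1}\le\e_k^2$. On $\C^n$ set
$$q_k(z)=\log\Big[(n+1)\Big(\sum_{i=1}^n|Q_k(z_i)|^2+\e_k^2\Big)\Big],\qquad p_k=2^{-k}q_k .$$
Thus $q_k$ has the form considered in Lemma \ref{upper}, with $\e=\sqrt{n+1}\,\e_k$. The corresponding constant $C_Q$, which we call $\Gamma_k$, depends only on $Q_k$.

Suppose that $Q_k$ has been constructed and has simple zeros. Then $c_k=\inf_\C\max(|Q_k|,|Q_k'|)$ is positive. We choose $\e_k$ so small that $Q_{k+1}$ has simple zeros and
\begin{enumerate}[label=\rm(\alph*)]
\item $r_k:=\sqrt{2\e_k}\le c_k$;
\item $\Gamma_k+\log((n+1)\e_k^2)<\inf\{F(t,x,s):t\ge t_{k+1}\}$;
\item $2^{-k}\log((n+1)\e_k^2)\le-k(1+m(t_k))$.
\end{enumerate}

From $|Q_{k+1}|\le|Q_k|^2+\e_k^2$ we get $q_{k+1}\le2q_k$. So $p_k$ decreases to a limit $p$. If $|Q_k(w)|\ge2\e_k$, then $|Q_{k+1}(w)|\ge\frac34|Q_k(w)|^2\ge2\e_{k+1}$. By induction,
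\begin{equation}\label{plower}
|Q_k(z_i)|\ge2\e_k\ \Longrightarrow\ p(z)\ge2^{1-k}\log\big(\tfrac34|Q_k(z_i)|\big).
\end{equation}
Taking $k=0$, we see that $p$ is psh and is bounded on $\{1/4\le\max|z_i|\le1\}$. The same induction shows that the zeros of every $Q_k$ lie in $\{|w|<1/4\}$.

By Cauchy's inequality and (a), each closed disc of radius $r_k$ contains a point where $|Q_k|\ge c_kr_k\ge2\e_k$. By \eqref{plower}, the supremum of $p$ on any closed ball of radius $r_k$ is at least $2^{1-k}\log(\frac34r_k^2)$. Dividing by $\log r_k$ and letting $k\to\infty$, we find that all Lelong numbers of $p$ vanish.

There is a quasi-psh function $\tilde p$ on $X$ which equals $p$ on $\frac12\D$ and is bounded elsewhere. Indeed, let $\vartheta$ be a smooth cutoff function equal to $0$ near $\frac12\D$ and to $1$ near $\partial\D$. Take $\max(p-N'\vartheta,-N)$ on $\D\setminus\frac12\D$ and $-N$ outside $\D$, with $N'\gg N\gg1$. We set $\f_0=\gamma(\tilde p-\sup_X\tilde p)$, where $\gamma\in(0,1]$ is so small that $\f_0$ is $\beta$-psh. On $\D$ we have $\f_0\le\gamma p+C$.

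\smallskip
\emph{Step 2: the solution.} Let $\Lambda$ be the continuous function with $\Lambda(0)=\gamma$ and slope $-(n+1)2^k$ on $[t_{k+1},t_k]$. It is well defined because $\sum2^kt_k<\infty$. Choose $k_0$ such that $\Lambda\ge\gamma/2$ on $[0,t_{k_0}]$. For $k\ge k_0$ set
$$\bar\f^k=\Lambda(t)p_k-C_2|z|^2+C_3\quad\text{on }[t_{k+1},t_k]\times\D .$$
This has the form required in Lemma \ref{upper}, with $\mu=2^{-k}\Lambda$.

By (P1) there are smooth strictly $\beta$-psh functions $g_l$ decreasing to $\f_0$, with $g_l\le\gamma p_l+C+1$ on $\D$. Let $\f^l$ be the solution on $[t_{l+1},T]$ with initial value $g_l$. The $\f^l$ are uniformly bounded above by \eqref{ode}. The $p_k$ are uniformly bounded above on $\D$ and uniformly bounded on $\partial\D$. So we can fix $C_3$ such that, for all $l\ge k\ge k_0$, we have $\f^l\le\bar\f^k$ on $[t_{k+1},t_k]\times\partial\D$, and $g_l\le\bar\f^l$ on $\{t_{l+1}\}\times\D$.

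By (b) we can apply Lemma \ref{upper} successively for $k=l,l-1,\dots,k_0$. At each junction we use $p_{k+1}\le p_k$. This gives $\f^l\le\bar\f^k$ on $[t_{k+1},t_k]\times\D$. By Proposition \ref{compact}, a subsequence of $(\f^l)$ converges to a solution $\f$ starting from $\f_0$, and $\f$ obeys the same bounds. We evaluate at a point whose coordinates are zeros of $Q_k$. By (c),
$$\min_X\f_{t_k}\le-\tfrac\gamma2k\big(1+m(t_k)\big)+C_3,$$
and this is less than $-m(t_k)$ for large $k$.
\end{proof}

Consider first equation \eqref{example}, for which $F=-2/(t+e^s)$. The function $\log t$ solves it, so every maximal solution satisfies $\Phi_t\ge\log t$ by \eqref{infinity}. Proposition \ref{deep} with $m(t)=|\log t|$ provides a second solution.

We now prove (3). Choose a smooth nonincreasing function $H\ge0$ on $\R$, vanishing on $[0,\infty)$, such that $H(s)\le h(|s|)$ and $H(s)/|s|\to+\infty$ as $s\to-\infty$. Then $-H$ satisfies (M) and (S), so it is admissible with every initial datum. Consider the solutions $\Psi$ for $-H$ whose initial datum has supremum $0$. By (P1) and Proposition \ref{compact}, they are uniformly bounded on $[a,T]\times X$ for each $a>0$. Hence they all satisfy $\Psi_t\ge-m(t)$, for some smooth $m\ge0$ on $(0,T]$ with $m(t)\to\infty$ as $t\to0$.

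Let $\sigma$ be smooth and nondecreasing, with $\sigma(r)\ge\max(r,0)$, and $\sigma(r)=r$ for $r\ge1$. Set
$$F(t,s)=-H\big(\sigma(s+m(t)+1)-m(t)-1\big).$$
We have $F=-H(s)$ for $s\ge-m(t)$. So $F$ extends smoothly to $t=0$, and each $\Psi$ is also a solution for $F$. Moreover $\partial_sF\ge0$, $-H(s)\le F\le0$, and $F\ge-H(-m(t)-1)$. Proposition \ref{deep} gives an initial datum and a solution which differs from the corresponding $\Psi$. The proof of Theorem C is complete. \qed

\section{Starting from positive Lelong numbers}\label{positive}

We keep the hypotheses of Theorem D. As before, $\Phi^j$ is the solution on $[0,T]$ with smooth initial value $\f_{0,j}$, where $\f_{0,j}$ decreases to $\f_0$, and $\Phi=\lim_j\Phi^j$. The integrability condition defining $\A_t$ is of the kind used for Tsuji's supercanonical metrics; see \cite{BD12}. The subsolution below is again modelled on \cite[Lemma 2.9]{GZ17}.

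\begin{proof}[Proof of Theorem D]
\emph{Step 1: the lower bound.} Fix $u\in\A_t$ and $\e\in(0,1)$. Define $t'\in[t,T]$ by
$$\frac1{t'}=\frac{1-\e}t+\frac\e T .$$
Since $\theta_t$ is affine in $t$,
$$\frac{\theta_{t'}}{t'}=(1-\e)\frac{\theta_t}t+\alpha,\qquad\text{where }\alpha=\frac\e T\theta_T\text{ is K\"ahler}.$$
Consider
$$f=\exp\Big(\frac{1-\e}tu-\frac{\f_0}{t'}\Big)=\big(e^{(u-\f_0)/t}\big)^{1-\e}\big(e^{-\f_0/T}\big)^\e .$$
We have $e^{(u-\f_0)/t}\in L^p$ for all $p<1$, and $e^{-\f_0/T}\in L^q$ for some $q>1$. Take $p$ so close to $1$ that $1/r:=(1-\e)/p+\e/q<1$. H\"older's inequality gives $f\in L^r$.

Let $u_k$ be smooth $\theta_t$-psh functions decreasing to $u$. Define $f_{j,k}$ like $f$, with $u_k$ and $\f_{0,j}$ in place of $u$ and $\f_0$. As $k\to\infty$, $f_{j,k}$ decreases to a function $f_j$ with $f_1\le f_j\le f$. So for a suitable $k=k(j)$ we have
$$\|f_{j,k}\|_{L^r}\le\|f\|_{L^r}+1,\qquad\int_Xf_{j,k}\,\Omega\ge\int_Xf_1\,\Omega>0 .$$
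By (P3) there are smooth functions $v_j\le0$ with $(\alpha+dd^cv_j)^n=c_jf_{j,k}\,\Omega$, such that $v_j$ and $\log c_j$ are uniformly bounded.

For $0\le\tau\le t$ set
$$\rho_\tau=\Big(1-\frac\tau{t'}\Big)\f_{0,j}+\tau\Big(\frac{1-\e}tu_k+v_j\Big)+n\tau\log\tau-C\tau .$$
Since $\theta_\tau=(1-\tau/t')\omega+(\tau/t')\theta_{t'}$, we have $\theta_\tau+dd^c\rho_\tau\ge\tau(\alpha+dd^cv_j)$. Hence
\begin{align*}
\ell(\theta_\tau+dd^c\rho_\tau)&\ge n\log\tau+\log c_j+\log f_{j,k},\\
\partial_\tau\rho_\tau&\le n\log\tau+n-C+\log f_{j,k}.
\end{align*}
As $F$ is bounded, $\rho$ is a subsolution for a constant $C$ independent of $j$. By Lemma \ref{comparison}, $\Phi^j_t\ge\rho_t$. Now $1-t/t'=\e(1-t/T)$, and $\f_0$ is bounded above. Letting $j\to\infty$, we get $\Phi_t\ge(1-\e)u+\e\f_0-C'$.

\smallskip
\emph{Step 2: $\Phi_t$ belongs to $\A_t$.} The function $(1-t/T)\f_0$ is $\theta_t$-psh and lies in $\A_t$. So Step 1 shows that $\Phi_t\not\equiv-\infty$, and $\Phi_t$ is $\theta_t$-psh. By Jensen's inequality in time,
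$$\int_Xe^{(\Phi^j_t-\f_{0,j})/t}\,\Omega\le\frac1t\int_0^t\!\!\int_Xe^{\dot\Phi^j_\tau}\,\Omega\,d\tau\le e^{\sup|F|}\max_\tau\int_X\theta_\tau^n .$$
Fatou's lemma gives $e^{(\Phi_t-\f_0)/t}\in L^1$. In particular $\Phi_t\in\A_t$.

\smallskip
Finally, Lelong numbers and Arnold multiplicities are finite, positively homogeneous and subadditive, and they decrease when the function increases. The last assertion follows by letting $\e\to0$.
\end{proof}

Suppose now that $\f_0$ has analytic singularities. Let $\pi:Y\to X$ be a log resolution, so that
$$\f_0\circ\pi=\sum_im_i\log|\sigma_i|+O(1),\qquad\pi^*\Omega=\prod_i|\sigma_i|^{2b_i}\,\Omega_Y .$$
Here the divisors $D_i=\{\sigma_i=0\}$ have simple normal crossings, and $\Omega_Y$ is a smooth volume form. Set $c_i(t)=\max\big(m_i-2(1+b_i)t,\,0\big)$.

\begin{cor}\label{analytic}
For every $t\in(0,T]$, the current
$$\pi^*(\theta_t+dd^c\Phi_t)-\sum_ic_i(t)[D_i]$$
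is positive. At each point of $Y$ it has the same Lelong number as a positive current with minimal singularities in its cohomology class.
\end{cor}

\begin{proof}
Every positive current in $\pi^*\{\theta_t\}$ has the form $\pi^*(\theta_t+dd^cu)$ with $u\in\PSH(X,\theta_t)$. By Theorem D it suffices to show that $u\in\A_t$ if and only if this current dominates $\sum_ic_i(t)[D_i]$.

If it does, then $u\circ\pi\le\sum_ic_i(t)\log|\sigma_i|+C$. For $r>t$ we have $2b_i+(c_i(t)-m_i)/r>-2$, so $e^{(u-\f_0)/r}\in L^1$.

Conversely let $u\in\A_t$, and let $a$ be the generic Lelong number of $u\circ\pi$ along $D_i$. Near a very general point of $D_i$ we have $u\circ\pi=a\log|\sigma_i|+u'$, where $u'$ has zero Lelong number at that point. By (P2) and H\"older's inequality, $|\sigma_i|^{p(2b_i+(a-m_i)/r)}$ is integrable near it for all $0<p<1$ and $r>t$. Hence $a\ge m_i-2(1+b_i)t$. Since also $a\ge0$, Siu's decomposition gives the result.
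\end{proof}

When the initial current is a divisor with simple normal crossings, this recovers the Lelong numbers computed in \cite{Qin26}. It requires neither the semipositivity assumption nor the restriction to short times made there.

\end{document}
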